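\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red!40!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rKh}{\overline{Kh}}
\newcommand{\F}{\mathbb F}
\newcommand{\Kob}{\mathbf{Kob}}

\title{A Remark on Sliding Weights in Twisted Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Jaeger's theorem that a twisted Khovanov complex depends only on
the total weight of each component. The theorem reduces to the fact that $gs$
and $sg$ are conjugate when $g$ is invertible.
\end{abstract}

\maketitle

\section{Introduction}

Roberts \cite{roberts} deformed the characteristic-$2$ Khovanov complex and
obtained a spanning tree model with an explicit differential. Jaeger
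\cite{jaeger} described the deformation by weighted markings on the diagram,
and showed that a marking can be slid past a crossing. It follows that for
knots the model computes $\delta$-graded reduced Khovanov homology. His proof
writes down a matrix of cobordisms, which is then to be checked against the two
differentials. The argument has been adapted to odd Khovanov homology by Manion
\cite{manion}, to skein homology by Duong and Roberts \cite{duong-roberts}, and
to bordered Khovanov homology by Duong \cite{duong}, again by direct
verification. Baldwin, Levine and Sarkar \cite{bls} prove a related statement
for pointed links.

This note removes the verification. Before and after the slide, the
differentials factor as
\[
gs+r \qquad\text{and}\qquad sg+r,
\]
where $s$ is the saddle at the crossing, $g$ is invertible, and $r$ is
supported away from the crossing. So $g$ is a chain isomorphism by
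associativity. The only relation on cobordisms that we use is neck cutting, and
there are no cases.

The known proof is already short, and the simplification is confined to this
factorization, which we have not found in the literature. The map $g$ is
Jaeger's; by Remark~\ref{unique} there is essentially no other. The reversed
saddle from which it is built is the familiar dot-sliding homotopy
\cite{wehrli, sano}. The algebra is that of the textbook block matrix proof
that $AB$ and $BA$ have the same nonzero eigenvalues
\cite[\S1.3]{horn-johnson}.

\section{Definitions}

We work in the setting of \cite{jaeger}. Fix a commutative ring $R$ of
characteristic~$2$, and let $\Kob(E)$ be Bar-Natan's dotted cobordism category
\cite[\S11.2]{bar-natan}. Its objects are formal direct sums of
grading-shifted crossingless tangles with endpoints $E$, and its morphisms are
matrices of $R$-linear combinations of dotted cobordisms. A sphere equals $0$,
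a sphere with one dot equals $1$, a component with two dots equals $0$, and the
\emph{neck-cutting relation} holds: a cobordism with a neck is the sum of the
two cobordisms obtained by cutting the neck, capping off with two discs, and
putting a dot on one disc or on the other. Before shifts, a cobordism $S$ with
$k$ dots has $\delta$-degree $|E|/2-\chi(S)+2k$. Thus a saddle has degree $1$
and a dot has degree $2$. A \emph{complex} is an object with an endomorphism of
degree $2$ and square zero. Isomorphisms of complexes have degree $0$.

To a crossing we assign the sum $T_0\oplus T_1$ of its two smoothings, shifted
in $\delta$-grading by $(-1,0)$ if the crossing is positive and by $(0,1)$ if
it is negative. The saddles
\[
s\colon T_0\to T_1, \qquad h\colon T_1\to T_0
\]
then have degrees $2$ and $0$. We extend each by zero to an endomorphism of
$T_0\oplus T_1$, so that $s^2=h^2=0$.

Let $D$ be an oriented tangle diagram. Gluing the objects assigned to its
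crossings gives an object $C$, the sum of all resolutions of $D$. The maps $s$
and $h$ of each crossing act on $C$, and the Khovanov differential $d$ is the
sum of the maps $s$. For a point $p$ of $D$ outside the small discs around the
crossings, let $x_p\colon C\to C$ be the identity cobordism with a dot on the
sheet through $p$. This map depends only on the edge containing $p$. Gluing is
functorial, so \emph{maps supported in disjoint discs commute}.

A \emph{marking} is such a point $p$ together with a weight $w\in R$. If $D$
carries markings $(p_j,w_j)$, its \emph{twisted Khovanov complex} is
\[
Kh(D)=\Bigl(C,\ d+\sum_j w_j\,x_{p_j}\Bigr).
\]
The differential squares to zero because it is a sum of commuting maps of
square zero. For a link, $C$ may be regarded as a free graded $R$-module. Given
a basepoint $p$, the \emph{reduced} complex $\rKh(D)$ is the quotient
$C/x_pC$ with the induced differential.

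\section{Properties of twisted Khovanov homology}

Our goal is the following result \cite[Theorem 3.1]{jaeger}.

\begin{theorem}\label{main}
Let $D$ be a marked tangle diagram. Let $W_i$ be the sum of the weights on its
$i$th component, and let $q_i$ be a point on any edge of that component. Then
\[
Kh(D)\cong\Bigl(C,\ d+\sum_i W_i\,x_{q_i}\Bigr)
\]
by an isomorphism that commutes with every $x_p$. In particular, the markings
affect the isomorphism type of $Kh(D)$ only through the sums $W_i$.
\end{theorem}

\begin{corollary}\label{knots}
For every marked diagram $D$ of a knot, $\rKh(D)$ is isomorphic to the
untwisted $\delta$-graded reduced Khovanov complex over $R$.
\end{corollary}

\begin{proof}
Take $q_1$ to be the basepoint $p$. The isomorphism descends to $C/x_pC$, where
the term $W_1x_p$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Weights on the same edge add, so it suffices to move one marking, of weight
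$w$, from one end of a strand of a crossing to the opposite end. Let $b$ be an
end of the other strand. The smoothing $T_1$ joins $b$ to one end $a$ of our
strand, and $T_0$ joins $b$ to its other end $c$. Up to rotation and
reflection, the picture is this:
\[
\begin{tikzpicture}[scale=0.6,baseline=0]
\draw (-1,-1) to[out=45,in=-45] (-1,1);
\draw (1,-1) to[out=135,in=-135] (1,1);
\node[left] at (-1,1) {$a$};
\node[right] at (1,1) {$b$};
\node[right] at (1,-1) {$c$};
\node at (0,-1.6) {$T_0$};
\draw[->] (2.2,0.2) -- node[above] {$s$} (4.3,0.2);
\draw[<-] (2.2,-0.2) -- node[below] {$h$} (4.3,-0.2);
\begin{scope}[xshift=6.5cm]
\draw (-1,1) to[out=-45,in=-135] (1,1);
\draw (-1,-1) to[out=45,in=135] (1,-1);
\node[left] at (-1,1) {$a$};
\node[right] at (1,1) {$b$};
\node[right] at (1,-1) {$c$};
\node at (0,-1.6) {$T_1$};
\end{scope}
\end{tikzpicture}
\]
As endomorphisms of $T_0\oplus T_1$, and hence of $C$,
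\begin{equation}\label{neck}
hs=x_a+x_b, \qquad sh=x_c+x_b.
\end{equation}
Indeed, on $T_0$ the map $hs$ is the identity cobordism with a neck between the
sheets through $a$ and $b$, and we cut that neck. On $T_1$ both $hs$ and
$x_a+x_b$ are zero. Exchanging the two smoothings gives the second identity.

Put $g=1+wh$. This map has degree $0$, and $g^2=1$. By \eqref{neck},
\[
s+wx_a=gs+wx_b, \qquad s+wx_c=sg+wx_b.
\]
So the differential is $gs+r$ when the marking is at $a$, and $sg+r$ when it is
at $c$, where $r$ is the sum of $wx_b$ and the terms from all other crossings
and markings. Since $g$ is supported at the crossing, it commutes with $r$ and
with every $x_p$. Therefore
\[
(gs+r)\,g=g\,(sg+r),
\]
and $g$ is the required isomorphism.
\end{proof}

As in \cite{jaeger}, we also get invariance under changes of diagram.

\begin{corollary}
The homotopy type of $Kh(D)$ depends only on the oriented tangle and on the
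total weights of its components.
\end{corollary}

\begin{proof}
The tangles in a Reidemeister move have no closed components, so by
Theorem~\ref{main} we may assume that all markings lie outside the disc of the
move. The untwisted complexes of the two tangles inside the disc are homotopy
equivalent \cite[Theorem 1 and \S11.2]{bar-natan}. Glue the equivalences and
homotopies to the identity of the twisted complex outside the disc.
\end{proof}

\begin{remark}
For comparison, the direct verification expands
\[
(s+wx_a)g+g(s+wx_c)=w\,(x_a+x_c+sh+hs)+w^2\,(x_ah+hx_c)
\]
and shows that each coefficient vanishes. The first does so by neck cutting,
and the second by a separate argument that moves a dot across the saddle. In
the proof above, the product $gsg$ occurs on both sides and is never evaluated,
so no quadratic term has to be cancelled.
\end{remark}

\begin{remark}\label{unique}
Every proof of the theorem produces $g$ up to a unit in the case of a single
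crossing. The morphism spaces between $T_0$ and $T_1$, and from each to itself,
have bases consisting of unions of discs with at most one dot each. Hence an
endomorphism of $T_0\oplus T_1$ of degree $0$ has the form
$\varphi=\alpha 1_{T_0}+\beta 1_{T_1}+\gamma h$. If
$(s+wx_a)\varphi=\varphi(s+wx_c)$, the component $T_0\to T_1$ gives
$\beta=\alpha$, and the component $T_0\to T_0$ gives $\gamma=\alpha w$. Thus
$\varphi=\alpha g$.
\end{remark}

\section{Relation to Roberts' theory and spanning trees}

It remains to recognize Roberts' complex as one of the complexes $\rKh(D)$.
This is done by linear algebra in \cite[\S5]{jaeger}; one can also draw the
markings directly. Let $D\subset S^2$ be a link diagram with basepoint $p$, and
let $R=\F_2[y_f]$, with one variable for each face $f$. If a circle $Z$ of a
resolution does not contain $p$, let $[Z]$ be the sum of the $y_f$ over the
faces that $Z$ separates from $p$, and let $x_Z$ be the dot on $Z$. Roberts'
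complex \cite[\S2]{roberts} is the reduced Khovanov complex over $R$ with
$\sum_Z[Z]\,x_Z$ added to the differential on each resolution. (He uses the
subcomplex $x_pC$, which multiplication by $x_p$ identifies with $C/x_pC$ up to
the normalization of the grading.)

For each face $f$, draw a path from a point just beside $p$ to $f$, transverse
to $D$ and avoiding the discs around the crossings. Put a marking of weight
$y_f$ wherever this path meets $D$. The path meets $Z$ an odd number of times
exactly when $Z$ separates $f$ from $p$, so the total weight on $Z$ is $[Z]$.
Markings on the circle through $p$ act by zero on $C/x_pC$. Hence Roberts'
complex is $\rKh(D)$ for these markings.

By Corollary~\ref{knots}, Roberts' complex of a knot is therefore isomorphic to
the $\delta$-graded reduced Khovanov complex over $\F_2[y_f]$. Over the field
$\F_2(y_f)$ it is homotopy equivalent to his spanning tree complex
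\cite[\S2]{roberts}, which thus computes $\delta$-graded reduced Khovanov
homology with coefficients in that field.

\end{document}
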